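\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
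\newcommand{\brho}{{\bar\rho}}
\DeclareMathOperator{\supp}{supp}

\title{Multi-agent optimal control with aggregation and distance constraints in arbitrary dimension: collision-free approximation and mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit as $N\to+\infty$ of an optimal control problem for $N$ interacting agents in $\R^d$ which must stay at distance at least $cN^{-1/d}$ from each other. Cesaroni and Cirant computed the $\Gamma$-limit in dimension $1$ and left the other dimensions open. We compute it for every $d\ge2$. For periodic configurations, for brake orbits and for prescribed initial configurations, it is the mean-field control problem whose density constraint is given by the optimal sphere packing density. If each agent has to return to its own initial position, the limit is a different functional, which we identify. These results follow from one approximation theorem: every measure on curves with finite action which satisfies the density constraint is a strong limit of collision-free motions with prescribed endpoints.
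\medskip

\noindent{\footnotesize\textbf{AMS-Subject Classification}. 49J45, 49Q22, 49N80, 52C17, 82C22}
\end{abstract}

\tableofcontents

\section{Introduction}

Congestion in a large population can be modelled at two scales. At the microscopic scale the agents are balls which may not overlap, while at the macroscopic scale their density may not exceed a threshold. The passage from one description to the other is well understood on the line, where the agents keep their order; see for instance \cite{kmw} for gradient flows. In higher dimension the set of non-overlapping configurations is far from convex, and balls can jam well below the maximal density. For gradient flows the two models are then not expected to agree, see \cite[Section 5]{mrsv} and the introduction of \cite{kmw}.

We consider this question when the agents are steered by a central planner. Given $c,T>0$, let
\[
\ell_N:=cN^{-1/d},\qquad \cC^N:=\{\bx\in(\R^d)^N:\ |x^i-x^j|\ge\ell_N\ \ \forall i\ne j\},\qquad \cH:=W^{1,2}((0,T);\R^d).
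\]
A trajectory $\bx\in\cH^N$ is \emph{admissible} if $\bx_t\in\cC^N$ for all $t$, and its cost is
\begin{equation}\label{JN}
J_T^N(\bx):=\frac1N\sum_{i=1}^N\int_0^T\Big(\frac{|\dot x^i_t|^2}2+W(x^i_t)\Big)dt-\frac1{N^2}\sum_{i\ne j}\int_0^TK(|x^i_t-x^j_t|)\,dt,
\end{equation}
with a confining potential $W$ and an aggregating kernel $K$. The natural candidate for the limit is
\begin{equation}\label{J}
J_T(m,w):=\int_0^T\!\!\int_{\R^d}\frac{|v|^2}2\,m(t,dx)\,dt+\int_0^T\cW(m(t))\,dt,\qquad w=v\,m\,dt,\quad \partial_tm+{\rm div}\,w=0,
\end{equation}
under an upper bound on the density of $m(t)$. Here $\cW(\mu):=\int W\,d\mu-\cI(\mu)$ and $\cI(\mu):=\iint_{x\ne y}K(|x-y|)\,\mu(dx)\mu(dy)$.

This problem was introduced by Cesaroni and Cirant \cite{cc}, who had constructed periodic solutions (brake orbits) of the mean-field problem in every dimension in \cite{ccbrake}. They proved that $J_T^N$ $\Gamma$-converges to $J_T$ when $d=1$ \cite[Theorems 1.3 and 4.1]{cc}, and left open the construction of recovery sequences when $d\ge2$. To our knowledge, their theorem has not been extended to any higher dimension.

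Several related results are available. Without distance constraints, the $\Gamma$-convergence of deterministic control problems is proved in \cite{flos,clos}, and we follow \cite{flos} in using the superposition principle. For static energies of hard spheres, Kubin and Ponsiglione \cite{kp} obtained a $\Gamma$-limit in which the optimal packing density appears; see also \cite{bb}. In motion planning, Turpin, Michael and Kumar \cite{tmk} observed that an optimal quadratic assignment gives collision-free straight paths if the initial and the final positions are $\sqrt2$ times more separated than necessary. Demaine et al.\ \cite{dfkms} rearranged well-separated labelled discs at a cost which is optimal up to a constant factor. For the $\Gamma$-limit, no constant factor may be lost, either in the separation or in the cost.
\smallskip

Our aim is to determine the $\Gamma$-limit for all $d\ge2$. Throughout the paper we assume
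\begin{gather}
K:(0,+\infty)\to[0,+\infty)\ \text{ is continuous and nonincreasing},\qquad \int_0^1r^{d-1}K(r)\,dr<\infty,\label{assK}\\
W\in C(\R^d),\qquad C_W^{-1}|x|^2-C_W\le W(x)\le C_W|x|^2+C_W\quad\text{for some }C_W>0.\label{assW}
\end{gather}
These conditions are weaker than those of \cite{cc}. In particular $K$ need not be positive definite. Let $\Delta_d$ be the optimal density of packings of equal balls in $\R^d$, let $\omega_d$ be the volume of the unit ball, and set
\begin{equation}\label{rho}
\brho:=\frac{2^d\Delta_d}{c^d\omega_d},\qquad \cP_2^r:=\{\mu\in\cP_2(\R^d):\ \mu\le\brho\,dx\}.
\end{equation}
For $d\ge2$ we have $\Delta_d<1$, so $\brho$ is smaller than the bound $2^dc^{-d}\omega_d^{-1}$ of \cite[Proposition 2.8]{cc}. We will need neither the value of $\Delta_d$ nor any information on optimal packings.

It is convenient to work with measures on curves. For $Q\in\cP_2(\cH)$, let $m_Q(t)$ be the law of $\xi_t$ under $Q$, and define the momentum $w_Q$ by
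\[
\int\phi\cdot dw_Q:=\int_\cH\int_0^T\phi(t,\xi_t)\cdot\dot\xi_t\,dt\,Q(d\xi)\qquad\forall\phi\in C_b([0,T]\times\R^d;\R^d).
\]
We also set
\[
\cQ:=\{Q\in\cP_2(\cH):\ m_Q(t)\in\cP_2^r\ \ \forall t\},\qquad
\cJ_T(Q):=\int_\cH\int_0^T\frac{|\dot\xi_t|^2}2\,dt\,Q(d\xi)+\int_0^T\cW(m_Q(t))\,dt.
\]
For $\bx\in\cH^N$ we write $Q^N_\bx:=\frac1N\sum_i\delta_{x^i}$, and we denote by $m^N_\bx,w^N_\bx$ the corresponding $m_Q,w_Q$. If $\bx$ is admissible, then $J_T^N(\bx)=\cJ_T(Q^N_\bx)$. The first theorem says that, up to the optimal packing density, collisions can be avoided at an asymptotically negligible cost.

\begin{theorem}\label{approx}
Let $d\ge2$ and $Q\in\cQ$. Let $\ba=\ba^N$ and $\bb=\bb^N$ be any configurations in $\cC^N$ such that $\frac1N\sum_i\delta_{(a^i,b^i)}$ converges in $\cP_2(\R^{2d})$ to the law of $(\xi_0,\xi_T)$ under $Q$. Then there are admissible trajectories $\bx=\bx^N$ such that
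\[
\bx_0=\ba,\qquad\bx_T=\bb,\qquad Q^N_\bx\to Q\quad\text{in }\cP_2(\cH).
\]
\end{theorem}

Such $\ba,\bb$ always exist, see Lemma \ref{couple}. They are not required to leave any free space between the agents, and the curves charged by $Q$ may cross. The statement is false for $d=1$, where agents cannot overtake each other. It is a counterpart for hard spheres of Shnirelman's theorem \cite{sh94} that, for $d\ge3$, Brenier's generalized incompressible flows \cite{brenier} can be approximated by smooth flows together with their action. Note that Theorem \ref{approx} holds in the plane too.

The proof has two ingredients. The first is that two labelled configurations which are close in quadratic mean can be joined by a short collision-free path, however tightly they are packed (Proposition \ref{rearr}). This plays the role of Shnirelman's inequality for fluids and for permutations of cubes \cite{sh85,sz}. The second is that finitely many streams with different velocities can cross at no extra cost (Proposition \ref{streams}). To prove it we sort the streams into thin lanes, adding one stream at a time, in the spirit of the iterated laminates of the calculus of variations \cite{muller}.
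\smallskip

We now describe the constraints in time. Let $\cK$ be the set of pairs $(m,w)$ as in \eqref{J} with $m\in C([0,T];\cP_2^r)$ and $v\in L^2(m\,dt)$. (In \cite{cc} the continuity equation is written with the opposite sign for $w$.) Let $\gamma\ne{\rm Id}$ be a linear isometry of $\R^d$ with $\gamma^2={\rm Id}$. Extending functions $T$-periodically where needed, we define
\begin{align*}
\cK_T^N&:=\{\bx\text{ admissible}:\ m^N_\bx(0)=m^N_\bx(T)\},\qquad
\cK_T^{N,\circ}:=\{\bx\text{ admissible}:\ \bx_0=\bx_T\},\\
\cK_T^{N,S}&:=\{\bx\in\cK_T^{N,\circ}:\ x^i_{T/2-t}=x^i_t,\ \ x^{N+1-i}_{-t}=\gamma x^i_t\ \ \forall i,t\},\\
\cK_T&:=\{(m,w)\in\cK:\ m(0)=m(T)\},\\
\cK_T^S&:=\{(m,w)\in\cK_T:\ m(T/2-t)=m(t),\ \ m(-t)=\gamma_\#m(t)\ \ \forall t,\\
&\hspace{2.5cm} v(T/2-t,x)=-v(t,x),\ \ v(-t,\gamma x)=-\gamma v(t,x)\ \ m\,dt\text{-a.e.}\}.
\end{align*}
In dimension $1$ the classes $\cK_T^N$ and $\cK_T^{N,\circ}$ coincide, and the symmetries of $v$ follow from those of $m$. Neither fact holds for $d\ge2$. To treat $\cK_T^{N,\circ}$ we introduce
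\begin{equation}\label{Jo}
J_T^\circ(m,w):=\inf\{\cJ_T(Q):\ Q\in\cQ,\ \ \xi_0=\xi_T\ \ Q\text{-a.e.},\ \ (m_Q,w_Q)=(m,w)\},
\end{equation}
where $\inf\emptyset=+\infty$. As in \cite{cc}, $\Gamma$-limits are taken with respect to the convergence of $m^N_\bx$ in $C([0,T];\cP_2(\R^d))$ and the narrow convergence of $w^N_\bx$. A functional restricted to a class equals $+\infty$ outside it.

\begin{theorem}\label{gamma}
Let $d\ge2$ and assume \eqref{assK}, \eqref{assW}. As $N\to+\infty$, the following hold.
\begin{itemize}
\item[(i)] $J_T^N|_{\cK_T^N}\stackrel{\Gamma}{\longrightarrow}J_T|_{\cK_T}$.
\item[(ii)] If $W\circ\gamma=W$, then $J_T^N|_{\cK_T^{N,S}}\stackrel{\Gamma}{\longrightarrow}J_T|_{\cK_T^S}$.
\item[(iii)] Let $\ba^N\in\cC^N$ be any configurations whose empirical measures converge to $m_0$ in $\cP_2(\R^d)$. Then $J_T^N$, restricted to the admissible trajectories with $\bx_0=\ba^N$, $\Gamma$-converges to $J_T$ restricted to $\{(m,w)\in\cK:\ m(0)=m_0\}$.
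\item[(iv)] $J_T^N|_{\cK_T^{N,\circ}}\stackrel{\Gamma}{\longrightarrow}J_T^\circ$.
\end{itemize}
In each case the minimal values converge, and every sequence of minimizers has a subsequence which converges to a minimizer of the limit functional.
\end{theorem}

Items (i) and (ii) extend the theorem of \cite{cc} to all dimensions. In particular, if $c$ is chosen so that $\brho=1$, optimal brake orbits of the $N$-agents system converge to brake orbits of the problem studied in \cite{ccbrake}, see Remark \ref{remsym}. On the other hand, $J_T^\circ\ne J_T|_{\cK_T}$ by Proposition \ref{rotation}. So the one-dimensional statement fails in every dimension $d\ge2$ if periodicity is imposed on each single agent.

We do not obtain a rate of convergence. Nor do we extend the one-dimensional results of \cite{cc} on the support of minimizers and on the saturation of the constraint.

\section{Preliminary results}

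\subsection{Wasserstein spaces and measures on curves}

Our reference for the spaces $(\cP_2,d_2)$ is \cite{ags}. Convergence in $\cP_2$ amounts to narrow convergence together with uniform integrability of second moments. It implies convergence of the integrals of continuous functions with quadratic growth.

Let $E$ be a separable Hilbert space. For $\bx\in E^N$ and a permutation $\sigma$, we set
\[
\|\bx\|^2:=\frac1N\sum_i|x^i|_E^2,\qquad m^N_\bx:=\frac1N\sum_i\delta_{x^i},\qquad\bx^\sigma:=(x^{\sigma(i)})_i.
\]
By the law of large numbers, every $\mu\in\cP_2(E)$ is the limit in $\cP_2(E)$ of some sequence $m^N_\bx$. By Birkhoff's theorem on doubly stochastic matrices,
\begin{equation}\label{birk}
d_2(m^N_\bx,m^N_\by)=\min_\sigma\|\bx-\by^\sigma\|.
\end{equation}
Hence, if $m^N_\bx$ and $m^N_\by$ have the same limit in $\cP_2(E)$, we can relabel $\by$ so that $\|\bx-\by\|\to0$. We usually drop the index $N$ from sequences of configurations. On $\cH$ we use the norm $|\xi|_\cH^2=|\xi_0|^2+\int_0^T|\dot\xi_t|^2dt$.

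\begin{lemma}\label{super}
If $Q\in\cQ$, then $(m_Q,w_Q)\in\cK$ and $J_T(m_Q,w_Q)\le\cJ_T(Q)$. Conversely, for every $(m,w)\in\cK$ there is $Q\in\cQ$ with $(m_Q,w_Q)=(m,w)$ and $\cJ_T(Q)=J_T(m,w)$.
\end{lemma}

\begin{proof}
The curve $m_Q$ is continuous in $\cP_2(\R^d)$, and the chain rule gives the continuity equation. Moreover $|\int\phi\cdot dw_Q|^2\le\|\phi\|^2_{L^2(m_Qdt)}\iint|\dot\xi_t|^2dt\,dQ$, so the first claim follows from the Riesz representation theorem. For the second, the superposition principle \cite[Theorem 8.2.1]{ags} provides a probability measure $Q$ with $m_Q=m$ which is concentrated on absolutely continuous solutions of $\dot\xi_t=v(t,\xi_t)$. This $Q$ has the required properties.
\end{proof}

On $C([0,T];\R^d)$ we define
\[
\Theta(\xi):=\int_0^T\Big(\frac{|\dot\xi_t|^2}2+W(\xi_t)+C_W\Big)dt\quad\text{if }\xi\in\cH,\qquad\Theta(\xi):=+\infty\quad\text{otherwise}.
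\]
By \eqref{assW}, $|\xi|^2_\cH\le C\Theta(\xi)$, and $\Theta$ is lower semicontinuous with compact sublevel sets. Note that
\begin{equation}\label{JTheta}
\cJ_T(Q)=\int\Theta\,dQ-C_WT-\int_0^T\cI(m_Q(t))\,dt.
\end{equation}

\begin{lemma}\label{tight}
Let $Q_n\in\cP_2(\cH)$ satisfy $\sup_n\int\Theta\,dQ_n<\infty$. Then a subsequence converges narrowly on $C([0,T];\R^d)$ to some $Q\in\cP_2(\cH)$. Along it, $\int\Theta\,dQ\le\liminf_n\int\Theta\,dQ_n$, $w_{Q_n}\to w_Q$ narrowly, and $m_{Q_n}(t)\to m_Q(t)$ narrowly for every $t$.
\end{lemma}

\begin{proof}
In view of Prokhorov's theorem, only the convergence of the momenta needs a proof. Let $\phi$ be bounded and continuous, and put $F(\xi)=\int_0^T\phi(t,\xi_t)\cdot\dot\xi_t\,dt$, so that $|F|\le C\sqrt\Theta$. On the compact set $\{\Theta\le M\}$, uniform convergence implies weak convergence of the derivatives, hence $F$ is continuous there. Extend this restriction to a continuous function $F_M$ on $C([0,T];\R^d)$ with $|F_M|\le C\sqrt M$. Then $\int F_M\,dQ_n\to\int F_M\,dQ$ and $|F-F_M|\le2C\Theta/\sqrt M$. We conclude by letting $M\to\infty$.
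\end{proof}

\subsection{Systems with $N$ agents and sphere packings}

A family of points is \emph{$\ell$-separated} if their mutual distances are at least $\ell$. Let $P(L)$ be the largest cardinality of a $1$-separated subset of $[0,L]^d$. One of the equivalent definitions of the packing density, see \cite{rogers}, is $\Delta_d=\lim_{L\to\infty}2^{-d}\omega_dP(L)L^{-d}$. Therefore
\begin{equation}\label{pack}
P(h/\ell_N)=(\brho+o(1))Nh^d\qquad\text{as }h/\ell_N\to\infty.
\end{equation}
The next lemma is the static part of the problem. Results of this type appear in \cite{kp}; we prove the version that we need.

\begin{lemma}\label{static}
\begin{itemize}
\item[(i)] If $\bx\in\cC^N$ and $m^N_\bx\to\mu$ narrowly along a subsequence, then $\mu\le\brho\,dx$.
\item[(ii)] Let $\mu\ne0$ be a compactly supported measure with $0\le\mu\le\theta\,dx$, where $\theta<\brho$, and let $n_N$ be integers with $n_N/N\to\mu(\R^d)$. For large $N$ there are $\ell_N$-separated sets $E_N$ of $n_N$ points, at distance $o(1)$ from $\supp\mu$, such that $\frac1N\sum_{x\in E_N}\delta_x\to\mu$ narrowly.
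\item[(iii)] For every $\mu\in\cP_2^r$ there are $\bx\in\cC^N$ with $m^N_\bx\to\mu$ in $\cP_2(\R^d)$. If $\gamma_\#\mu=\mu$, we may also require $x^{N+1-i}=\gamma x^i$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For every open cube $U$, \eqref{pack} gives $\mu(U)\le\liminf m^N_\bx(U)\le\brho|U|$. The claim follows by covering.

(ii) Divide $\R^d$ into cubes $U$ of side $h_N=\sqrt{\ell_N}$, and note that $Nh_N^d\to\infty$. Round each number $n_N\mu(U)/\mu(\R^d)$ up or down to an integer $n_U$, keeping the sum equal to $n_N$. Then $n_U\le(\theta+o(1))Nh_N^d$, uniformly in $U$. By \eqref{pack}, the concentric cube of side $h_N-\ell_N$ contains an $\ell_N$-separated set of $n_U$ points. Let $E_N$ be the union of these sets. Only the $O(h_N^{-d})=o(N)$ cubes with $\mu(U)>0$ are used, so the total rounding error is $o(N)$ and the claim follows.

(iii) Take a unit vector $e$ with $\gamma e=-e$, so that $\gamma x\cdot e=-x\cdot e$. Restrict $\mu$ to $\{|x|\le n,\ |x\cdot e|\ge1/n\}$, normalize, and dilate by a suitable factor $\lambda_n\to1$. We obtain compactly supported probability measures $\mu_n\le\theta_n\,dx$, with $\theta_n<\brho$, which converge to $\mu$ in $\cP_2(\R^d)$. By a diagonal argument it suffices to treat $\mu_n$, and this is done by (ii). In the symmetric case we apply (ii) to the restriction of $\mu_n$ to $\{x\cdot e>0\}$, with $\lfloor N/2\rfloor$ points. We then add their images under $\gamma$, and the origin if $N$ is odd.
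\end{proof}

\begin{lemma}\label{couple}
Let $\pi\in\cP_2((\R^d)^k)$ have marginals $\mu_1,\dots,\mu_k\in\cP_2^r$. Let $\bx_j\in\cC^N$ satisfy $m^N_{\bx_j}\to\mu_j$ in $\cP_2(\R^d)$; such sequences exist by Lemma \ref{static}. Then $\bx_2,\dots,\bx_k$ can be relabelled so that $\frac1N\sum_i\delta_{(x_1^i,\dots,x_k^i)}\to\pi$ in $\cP_2$.
\end{lemma}

\begin{proof}
Take any $(\bz_1,\dots,\bz_k)$ whose joint empirical measure tends to $\pi$. By \eqref{birk}, after a common relabelling of the $\bz_j$ we have $\|\bx_1-\bz_1\|\to0$. Then relabel each $\bx_j$, $j\ge2$, so that $\|\bx_j-\bz_j\|\to0$.
\end{proof}

\subsection{The interaction energy}

The following is \cite[Proposition 2.11]{cc}. We include a short version of the argument, since our assumptions on $K$ are weaker.

\begin{lemma}\label{inter}
There is $C_K$ such that $0\le\cI(m^N_\bx)\le C_K$ for all $N$ and $\bx\in\cC^N$. If $m^N_\bx\to\mu$ narrowly along a subsequence, then $\cI(m^N_\bx)\to\cI(\mu)$.
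\end{lemma}

\begin{proof}
The balls $B(x^j,\ell_N/2)$ are disjoint. If $y$ is in the $j$-th ball and $j\ne i$, then $\frac23|y-x^i|\le|x^j-x^i|$. Since $K$ is nonincreasing, for all $i$ and $r>0$ we get
\[
\frac1N\sum_{j:\ 0<|x^j-x^i|<r}K(|x^j-x^i|)\le\frac{3^d}{c^d\omega_d}\int_{B(0,r)}K(|y|)\,dy.
\]
The choice $r=1$ gives the bound. Now let $K_r(s)=K(\max\{s,r\})$, which is bounded and continuous. The same estimate shows that $\cI(m^N_\bx)$ differs from $\iint K_r(|x-y|)\,dm^N_\bx dm^N_\bx$ by at most $C\int_{B(0,r)}K(|y|)dy+K(r)/N$. An analogous bound holds for $\mu$, because $\mu\le\brho\,dx$. It remains to let $N\to\infty$ and then $r\to0$.
\end{proof}

\section{Collision-free motions of the $N$-agents system in dimension $d\ge2$}

From now on $d\ge2$. For $\bx,\by\in\cC^N$, let $D_N(\bx,\by)$ be the infimum of the lengths $\int\|\dot\bz_t\|\,dt$ of the Lipschitz paths in $\cC^N$ from $\bx$ to $\by$. We will use the following lemma, which is proved in Appendix \ref{app}. It shows in particular that $D_N$ is finite.

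\begin{lemma}\label{route}
There is $A=A(d)$ with the following property. Let $r\ge\ell>0$, and let $(x^i)_{i\le n}$ and $(y^i)_{i\le n}$ be $\ell$-separated families in a cube of side $r$. Then the points can be moved in $\R^d$, each $x^i$ to $y^i$, in unit time and with speeds at most $Ar$, so that they remain $\ell$-separated.
\end{lemma}

\subsection{Rearrangement of close configurations}

The motion in Lemma \ref{route} needs a region much larger than the cube, and a dense configuration has no such free space. We will cut the configuration into small rigid blocks and open a few gaps between them. The blocks then use these gaps in turn.

\begin{proposition}\label{rearr}
Let $\bx,\by\in\cC^N$ be given for infinitely many $N$. If $m^N_\bx\to\mu$ in $\cP_2(\R^d)$ and $\|\bx-\by\|\to0$, then $D_N(\bx,\by)\to0$.
\end{proposition}

\begin{proof}
We will use several times that
\begin{equation}\label{mono}
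(p-q)\cdot(u-u')\ge0\quad\Longrightarrow\quad|(p+su)-(q+su')|\ge|p-q|\quad\forall s\ge0.
\end{equation}
Fix $R\ge1$ so large that, for every $N$, a ball of radius $R$ contains $N$ points which are $2\ell_N$-separated. Fix also an integer $L\ge2$ and $h\in(0,1)$. Below, $N$ is large in terms of these parameters, and the constants $C,C_1,C_2,M$ depend only on $d$. Since $m^N_\by\to\mu$ in $\cP_2(\R^d)$ as well,
\[
\eps(R)^2:=\sup_N\frac1N\Big(\sum_{|x^i|\ge R}|x^i|^2+\sum_{|y^i|\ge R}|y^i|^2\Big)\to0\qquad\text{as }R\to\infty.
\]

The \emph{cells} are the nonempty sets $(hk+[0,h)^d)\cap B(0,R)$, $k\in\Z^d$, where the ball is open. Agent $i$ is \emph{regular} if $x^i$ and $y^i$ lie in the same cell. An agent which is not regular is \emph{outer} in $\bx$ if $|x^i|\ge R$, and \emph{stray} in $\bx$ otherwise. We use the same words for $\by$.

There are only $o(N)$ stray agents. Indeed, let $s>0$. If $i$ is stray in $\bx$, then either $|x^i-y^i|>s$, or $x^i$ lies in the closed $s$-neighborhood $\Sigma_s$ of the boundaries of the cells. So the upper limit of the fraction of stray agents is at most $\mu(\Sigma_s)$, which vanishes as $s\to0$ by Lemma \ref{static} (i). The same argument applies to $\by$. It follows that
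\begin{equation}\label{few}
\frac1N\#\{i:\ i\text{ is not regular}\}\le\frac{\eps(R)^2}{R^2}+o(1).
\end{equation}
The motion is built in three steps. The first two are applied separately to $\bx$ and to $\by$, and we describe them for $\bx$.
\smallskip

{\bf Step 1: gathering the outer agents.} Let $M\ge2$ be the constant chosen in Step 2, and put $\Lambda=\sqrt d\,M$. We first dilate the outer agents about the origin by the factor $\Lambda$, while the others stay at rest. By \eqref{mono}, no distance decreases. The outer agents are now $2\ell_N$-separated. Choose an orthonormal basis $f_1,\dots,f_d$ with $f_j\cdot e_d=1/\sqrt d$ for all $j$. Each outer agent lies in at least one of the $2d$ half-spaces $U_f=\{x\cdot f\ge MR\}$, $f=\pm f_j$.

We treat these half-spaces one after the other. The agents in $U_f$ are first translated by $Rf$, which is allowed by \eqref{mono}. We then choose equally many $2\ell_N$-separated targets in $B(2\Lambda Rf,R)$, assign them so as to minimize the sum of the squared distances, and move along segments. As observed in \cite{tmk}, no collision occurs among these agents. Indeed, if $p$ and $q$ are the initial and final relative positions of two of them, minimality gives $p\cdot q\ge0$, so that
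\[
|(1-s)p+sq|^2\ge4\ell_N^2\big((1-s)^2+s^2\big)\ge\ell_N^2.
\]
The segments lie in $\{x\cdot f\ge(M+1)R\}$, hence at distance at least $R$ from all the other agents.

The ball $B(2\Lambda Rf,R)$ does not meet the other half-spaces. Therefore each outer agent is treated exactly once, and it travels a distance at most $C|x^i|$. The length of the whole path is at most $C\eps(R)$. At its end the outer agents lie in
\begin{equation}\label{parked}
\{x:\ |x|\le CR,\ \ |x\cdot e_d|\ge MR\}.
\end{equation}

{\bf Step 2: rearranging the cells.} Set
\[
\eta=\frac h{3L},\qquad H=h+3\eta,\qquad F=[0,\eta]^{d-1}\times[h+\eta,h+2\eta],\qquad G=[0,h]^d\cup F\subset[0,H-\eta]^d.
\]
We translate the agents of the $k$-th cell by $3\eta k$, simultaneously for all $k$. This is allowed by \eqref{mono}, because each $k_j$ is a nondecreasing function of the $j$-th coordinate. These agents now lie in $Hk+G$. We regard this set as a rigid \emph{container}, located at $Hk$. Two containers whose locations differ by at least $H$ in some coordinate are at distance at least $\eta\ge\ell_N$.

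Inside each container we prescribe new positions, relative to its location. A regular agent $i$ of the $k$-th cell has to go to $y^i-hk\in[0,h]^d$. The stray agents have to go to $\ell_N$-separated points of $F$. There is room for them, since $F$ can hold $(\eta/c)^dN$ such points. The prescribed positions in each container are $\ell_N$-separated.

To make room for these changes, define for $a\in\{0,\dots,L-1\}$ and $n\in\Z$
\[
p_a(n):=\Big\lfloor\frac{n-a}L\Big\rfloor+\Big\lceil\frac{n-a}L\Big\rceil.
\]
This function is nondecreasing in $n$, and
\begin{equation}\label{pa}
|p_a(n)-2n/L|\le3,\qquad\quad p_a(n\pm1)=p_a(n)\pm1\quad\text{if }n\equiv a\pmod L.
\end{equation}
For $\nu\in\{0,\dots,L-1\}^d$, the \emph{layout} $\nu$ is the arrangement in which the $k$-th container is located at
\[
Hk+4Ah\,\big(p_{\nu_1}(k_1),\dots,p_{\nu_d}(k_d)\big).
\]
If $k_j<k'_j$, the $j$-th coordinate of the location of container $k'$ exceeds that of container $k$ by at least $H$. This holds in the initial arrangement and in every layout, hence in all their convex combinations. So we can pass linearly from any of these arrangements to any other.

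By \eqref{pa}, in layout $\nu$ each container with $k\equiv\nu\pmod L$ is at distance at least $4Ah+\eta$ from all the other containers. We apply Lemma \ref{route}, with $r=2h$, in all these containers at once, and bring their agents to the prescribed positions. Every agent stays within $2Ah$ of its container, so agents of different containers do not collide. We do this for each of the $L^d$ layouts, and then return the containers to the locations $Hk$.

Since $|k|\le CR/h$, the initial translation and the first and last changes of arrangement move each agent by at most $C(R/L+h)$. By \eqref{pa}, a passage between two layouts has length at most $Ch$, and the same is true for each application of Lemma \ref{route}. The total length is thus at most $C(R/L+L^dh)$. Moreover, the agents involved stay in a ball $B(0,C_1R)$, where $C_1\ge1$ does not depend on $M$. We choose $M=C_1+1$, so that they stay at distance at least $R$ from the set \eqref{parked}.
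\smallskip

{\bf Step 3: moving the agents which are not regular.} Let $\bx'$ and $\by'$ be the configurations obtained from $\bx$ and $\by$ by Steps 1 and 2. Both lie in a cube $[-C_2R,C_2R]^d$, and every regular agent has the same position in both.

The last coordinate of a regular agent belongs to $H\Z+[0,h]$ and has modulus at most $(M-1)R$. That of a stray agent belongs to $H\Z+[h+\eta,h+2\eta]$, and that of an outer agent has modulus at least $MR$. Hence, in both $\bx'$ and $\by'$, the last coordinates of a regular and of a non-regular agent differ by at least $\eta$. The non-regular agents can therefore be translated together in the direction $e_1$ without collisions.

Starting from $\bx'$, we translate them by $z=(2A+3)C_2R\,e_1$. By Lemma \ref{route} with $r=2C_2R$, we move them to their positions in $\by'$ translated by $z$. During this motion they stay in $\{x\cdot e_1\ge2C_2R\}$, away from the regular agents. Finally we translate them by $-z$ and reach $\by'$. By \eqref{few}, this path has length at most $C\eps(R)+o(1)$.

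Altogether,
\[
\limsup_ND_N(\bx,\by)\le C\big(\eps(R)+R/L+L^dh\big).
\]
We let $h\to0$, then $L\to\infty$, and then $R\to\infty$.
\end{proof}

\subsection{The limit distance}

For a random variable $X$ with values in $\R^d$, we write $X\in\cS$ if its law belongs to $\cP_2^r$. Let $X,Y\in\cS$ be defined on the same probability space. A sequence $(\bx,\by)\in\cC^N\times\cC^N$ \emph{represents} $(X,Y)$ if $\frac1N\sum_i\delta_{(x^i,y^i)}$ converges in $\cP_2(\R^{2d})$ to the law of $(X,Y)$. Such sequences exist by Lemma \ref{couple}, and we set
\[
\cD(X,Y):=\limsup_{N\to\infty}D_N(\bx,\by)\in[0,+\infty].
\]

\begin{lemma}\label{dist}
The number $\cD(X,Y)$ depends only on the law of $(X,Y)$. It is symmetric and satisfies the triangle inequality. If $X_n\to X$ and $Y_n\to Y$ in $L^2$, and all these variables are in $\cS$, then
\[
\cD(X,Y)\le\liminf_n\cD(X_n,Y_n).
\]
\end{lemma}

\begin{proof}
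Let $(\bx,\by)$ and $(\bx',\by')$ both represent $(X,Y)$. Applying the same permutation to $\bx'$ and $\by'$ does not change $D_N(\bx',\by')$. So by \eqref{birk} we may assume that $\|\bx-\bx'\|+\|\by-\by'\|\to0$. Proposition \ref{rearr} then gives $D_N(\bx,\by)-D_N(\bx',\by')\to0$. Symmetry is clear, and the triangle inequality follows from Lemma \ref{couple} with $k=3$.

For the last claim it suffices to show that $\cD(X_n,X)\to0$. Suppose that $\cD(X_n,X)>\eps>0$ along a subsequence. Then there are increasing $N_n$ and pairs $\bx,\by\in\cC^{N_n}$ with $D_{N_n}(\bx,\by)>\eps$, whose joint empirical measure is within $1/n$ of the law of $(X_n,X)$. Along this sequence $\|\bx-\by\|\to0$, and $m^{N_n}_\bx$ tends to the law of $X$ in $\cP_2(\R^d)$. This contradicts Proposition \ref{rearr}.
\end{proof}

\subsection{Crossing streams}

We next consider finitely many streams, each with a constant velocity, which may pass through the same region at the same time.

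\begin{proposition}\label{streams}
Let $v_1,\dots,v_k\in\R^d$ be distinct and let $\tau>0$. Let $\rho_1,\dots,\rho_k\in C_c(\R^d)$ be nonnegative and nonzero, with $\sum_l\int\rho_l=1$ and
\begin{equation}\label{room}
\sum_{l=1}^k\rho_l(x-tv_l)<\brho\qquad\forall(t,x)\in[0,\tau]\times\R^d.
\end{equation}
If $(X,V)$ has law $\sum_l\rho_l\,dx\otimes\delta_{v_l}$, then $\cD(X,X+\tau V)\le\tau\|V\|_{L^2}$.
\end{proposition}

\begin{proof}
Choose a unit vector $e$ and number the velocities so that $v_1\cdot e>\dots>v_k\cdot e$. For $1\le j\le k$, consider the condition
\begin{center}
$(A_j)$\quad for every $t\in[0,\tau]$, the sets $\supp\rho_l+tv_l$, $l=1,\dots,j$, are pairwise disjoint.
\end{center}
By compactness, the distances between these sets are then bounded below by a positive constant. We keep the velocities fixed, and prove by downward induction on $j$ that the conclusion holds for all $\tau$ and $\rho_l$ which satisfy $(A_j)$. This suffices, since $(A_1)$ is void.

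Assume first $(A_k)$. Apply Lemma \ref{static} (ii) to each $\rho_l$, with numbers of points adding up to $N$, and translate the $l$-th group with velocity $v_l$ for a time $\tau$. For large $N$ this is a path in $\cC^N$. Its endpoints represent $(X,X+\tau V)$, and its length tends to $\tau\|V\|_{L^2}$.

Now let $j<k$. We assume the result under $(A_{j+1})$, and we suppose that $(A_j)$ holds.
\smallskip

{\bf Step 1: reduction to short times.} Let $\theta<\brho$ be the maximum of the sum in \eqref{room}, and fix $\eta>0$ with $(1+\eta)^2(\theta+3\eta)<\brho$. Fix a continuous function $g:\R\to[0,1+\eta]$ with $\int g=1$ and $\supp g\subset[\kappa,1-\kappa]$ for some $\kappa>0$. Put $\zeta=\kappa\eta/(\theta+2\eta)$. Let $r>0$ be such that the sets in $(A_j)$ are always at distance at least $3r$ from each other. The functions
\[
\alpha_t(x):=\frac{\eta+\sum_{l\le j}\rho_l(x-tv_l)}{2\eta+\sum_{l\le j+1}\rho_l(x-tv_l)},\qquad t\in[0,\tau],
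\]
are uniformly equicontinuous, and both $\alpha_t$ and $1-\alpha_t$ are at least $\eta/(\theta+2\eta)$. Let $\bar v=\max_l|v_l|$. Choose $s>0$ so small that $2\bar vs\le r$ and
\begin{equation}\label{osc}
|x-x'|\le2\bar vs\quad\Longrightarrow\quad|\alpha_t(x)-\alpha_t(x')|\le\zeta,\quad|\rho_l(x)-\rho_l(x')|\le\eta/k\qquad\forall t,l,
\end{equation}
and such that $\tau/s$ is an integer. By the triangle inequality, it is enough to prove
\begin{equation}\label{short}
\cD(X+t_0V,X+(t_0+s)V)\le s\|V\|_{L^2}\qquad\text{for }0\le t_0\le\tau-s.
\end{equation}
None of the choices above depends on $t_0$. Replacing $\rho_l$ by $\rho_l(\cdot-t_0v_l)$, we may thus take $t_0=0$, and we write $\alpha=\alpha_0$.
\smallskip

{\bf Step 2: construction of the lanes.} By a partition of unity, there is a smooth vector field $u$ on $\R^d$, with values in the convex hull of $\{v_l-v_{j+1}:\ l\le j\}$, which equals $v_l-v_{j+1}$ on the closed $r$-neighborhood of $\supp\rho_l$ for each $l\le j$. The field $u$ is bounded, and $u\cdot e\ge(v_j-v_{j+1})\cdot e>0$. So its flow $\Phi_t$ is complete, and every integral curve crosses the hyperplane $e^\perp$ exactly once, transversally. Hence $(t,z)\mapsto\Phi_t(z)$ is a diffeomorphism from $\R\times e^\perp$ onto $\R^d$.

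Since $d\ge2$, we can pick a unit vector $e'\in e^\perp$ and define $\varphi(\Phi_t(z)):=z\cdot e'$. This function is constant along the integral curves of $u$. As $2\bar vs\le r$, we get
\begin{equation}\label{phase}
\varphi\big(x+t(v_l-v_{j+1})\big)=\varphi(x)\qquad\text{for }l\le j,\ \ x\in\supp\rho_l,\ \ t\in[0,s].
\end{equation}
For $x\in\R^d$ and $y\in[0,1]$, let
\[
G_l(x,y):=\begin{cases}
\dfrac1{\alpha(x)}\,g\Big(\dfrac y{\alpha(x)}\Big)&\text{if }l\le j,\\[3mm]
\dfrac1{1-\alpha(x)}\,g\Big(\dfrac{y-\alpha(x)}{1-\alpha(x)}\Big)&\text{if }l=j+1,\\[3mm]
1&\text{if }l>j+1,
\end{cases}
\]
and extend $G_l$ to a $1$-periodic function of $y$. These functions are continuous, and $\int_0^1G_l(x,y)\,dy=1$. In the coordinates $(t,z)$ the function $\varphi$ is linear and nonzero. Therefore, by the Riemann--Lebesgue lemma, $\rho_l(x)G_l(x,n\varphi(x))\,dx\to\rho_l\,dx$ narrowly as $n\to\infty$. For large $n$ we set
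\[
\rho_l^n(x):=c_l^n\,\rho_l(x)\,G_l(x,n\varphi(x)),
\]
where the constants $c_l^n\to1$ are such that $\int\rho_l^n=\int\rho_l$. We may assume $c_l^n\le1+\eta$.
\smallskip

{\bf Step 3: the functions $\rho_l^n$ satisfy $(A_{j+1})$ and \eqref{room} on $[0,s]$.} Since $\supp\rho_l^n\subset\supp\rho_l$, the first $j$ streams are still disjoint. Denoting by $\{\cdot\}$ the fractional part, we have
\[
\zeta\le\{n\varphi\}\le\alpha-\zeta\quad\text{on }\supp\rho_l^n,\ \ l\le j,\qquad\quad\alpha+\zeta\le\{n\varphi\}\le1-\zeta\quad\text{on }\supp\rho_{j+1}^n.
\]
Suppose that $x+tv_l=x'+tv_{j+1}$ for some $l\le j$, $x\in\supp\rho_l^n$, $x'\in\supp\rho^n_{j+1}$ and $t\in[0,s]$. Then $\varphi(x')=\varphi(x)$ by \eqref{phase}, so $\alpha(x')+\zeta\le\alpha(x)-\zeta$. This contradicts \eqref{osc}, and $(A_{j+1})$ follows.

In particular, at each $(t,x)$ at most one of the terms $\rho_l^n(x-tv_l)$, $l\le j+1$, is nonzero. By the definition of $\alpha$,
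\[
\rho_l^n\le(1+\eta)^2\Big(2\eta+\sum_{i\le j+1}\rho_i\Big)\qquad\text{for }l\le j+1,
\]
while $\rho^n_l=\rho_l$ for $l>j+1$. Using \eqref{osc} again, we obtain for $t\in[0,s]$
\[
\sum_{l=1}^k\rho_l^n(x-tv_l)\le(1+\eta)^2\Big(3\eta+\sum_{i=1}^k\rho_i(x)\Big)\le(1+\eta)^2(\theta+3\eta)<\brho.
\]

{\bf Step 4: conclusion.} On the event $\{V=v_l\}$, let $X_n$ be the image of $X$ under the optimal transport map from $\rho_l$ to $\rho_l^n$. Then $(X_n,V)$ has law $\sum_l\rho_l^n\,dx\otimes\delta_{v_l}$. Moreover $X_n\to X$ in $L^2$, because $\rho_l^n\to\rho_l$ narrowly with supports in a fixed compact set. By Step 3 and the induction hypothesis, $\cD(X_n,X_n+sV)\le s\|V\|_{L^2}$. Since $s$ does not depend on $n$, Lemma \ref{dist} gives \eqref{short}.
\end{proof}

\subsection{General measures on curves}

\begin{proposition}\label{length}
Let $X$ be a random element of $\cH$ whose law belongs to $\cQ$. Then
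\[
\cD(X_{t_1},X_{t_2})\le\int_{t_1}^{t_2}\|\dot X_t\|_{L^2}\,dt\qquad\text{for }0\le t_1<t_2\le T.
\]
\end{proposition}

\begin{proof}
Fix $\lambda>1$, $\eps>0$ and a Lipschitz probability density $\psi$ supported in $B(0,\eps)$. Enlarging the probability space if necessary, let $Z$ be independent of $X$ with density $\psi$. Piecewise affine curves are dense in $\cH$. Hence there are measurable functions $Y^n$ of $X$, each taking finitely many values, all of them piecewise affine curves, such that $\E|Y^n-\lambda X|_\cH^2\to0$. The density of $Y^n_t+Z$ at $x$ is
\[
\E\,\psi(x-Y^n_t)\le\E\,\psi(x-\lambda X_t)+{\rm Lip}(\psi)\,\E|Y^n_t-\lambda X_t|\le\lambda^{-d}\brho+o(1),
\]
uniformly in $(t,x)$. For large $n$ it is therefore less than $\brho$.

Divide $[t_1,t_2]$ into finitely many intervals $[t',t'']$ on which all the values of $Y^n$ are affine. On each of them, Proposition \ref{streams} applies to the position $Y^n_{t'}+Z$ and the velocity $\dot Y^n$; the functions $\rho_l$ are finite positive combinations of translates of $\psi$. Summing over the intervals, we get
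\[
\cD(Y^n_{t_1}+Z,Y^n_{t_2}+Z)\le\int_{t_1}^{t_2}\|\dot Y^n_t\|_{L^2}\,dt.
\]
Note that $\lambda X_t+Z\in\cS$. We conclude by Lemma \ref{dist}, letting first $n\to\infty$ and then $(\lambda,\eps)\to(1,0)$.
\end{proof}

So far we have controlled only the lengths of the paths. The Hilbert structure of $\cH$ turns this into strong convergence.

\begin{proof}[Proof of Theorem \ref{approx}]
Let $X$ have law $Q$. Take $\bz\in\cH^N$, not necessarily admissible, with $Q^N_\bz\to Q$ in $\cP_2(\cH)$. By \eqref{birk} in $\R^{2d}$, we can relabel $\bz$ so that $\|\bz_0-\ba\|+\|\bz_T-\bb\|\to0$.

Fix $n$ and let $t_j=jT/n$. Set $\by_0=\ba$ and $\by_n=\bb$. For $0<j<n$, Lemma \ref{static} (iii) and \eqref{birk} provide $\by_j\in\cC^N$ with $\|\by_j-\bz_{t_j}\|\to0$. Then $(\by_j,\by_{j+1})$ represents $(X_{t_j},X_{t_{j+1}})$. On $[t_j,t_{j+1}]$, let $\bx$ be a path in $\cC^N$ from $\by_j$ to $\by_{j+1}$, with constant speed and with length at most $D_N(\by_j,\by_{j+1})+1/N$. The trajectory $\bx$ is admissible and joins $\ba$ to $\bb$. By Proposition \ref{length} and the Cauchy--Schwarz inequality,
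\[
\limsup_N\int_0^T\|\dot\bx_t\|^2dt\le\frac nT\sum_j\cD(X_{t_j},X_{t_{j+1}})^2\le\E\int_0^T|\dot X_t|^2dt.
\]
Hence $\limsup_N\|\bx\|^2\le\E|X|_\cH^2$, where the norm is now that of $\cH^N$.

Let $\Pi$ be the piecewise affine interpolation at the times $t_j$. It is an orthogonal projection in $\cH$, and $\eps_n^2:=\E|X-\Pi X|^2_\cH$ tends to $0$ as $n\to\infty$. As $N\to\infty$,
\[
\|\Pi\bx-\Pi\bz\|\to0,\qquad\|\Pi\bz\|^2\to\E|\Pi X|_\cH^2,\qquad\|\bz-\Pi\bz\|\to\eps_n.
\]
Therefore
\[
\limsup_N\|\bx-\Pi\bx\|^2=\limsup_N\big(\|\bx\|^2-\|\Pi\bx\|^2\big)\le\eps_n^2,
\]
and so $\limsup_N\|\bx-\bz\|\le2\eps_n$. If $n=n(N)$ tends to infinity slowly enough, we obtain $\|\bx-\bz\|\to0$. Thus $Q^N_\bx\to Q$ in $\cP_2(\cH)$.
\end{proof}

For indistinguishable agents we also obtain the limit of the intrinsic distance between configurations of hard spheres.

\begin{corollary}
Let $\ba,\bb\in\cC^N$ satisfy $m^N_\ba\to\mu$ and $m^N_\bb\to\nu$ in $\cP_2(\R^d)$. Then $\min_\sigma D_N(\ba,\bb^\sigma)\to d_2(\mu,\nu)$.
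\end{corollary}

\begin{proof}
The lower bound follows from \eqref{birk}. By Lemma \ref{static} (i), $\mu,\nu\in\cP_2^r$. Let $(X,Y)$ be an optimal coupling of $\mu$ and $\nu$. Displacement interpolation preserves upper bounds on the density \cite{mccann}, so $(1-t)X+tY\in\cS$ for $t\in[0,1]$. Proposition \ref{length} gives $\cD(X,Y)\le d_2(\mu,\nu)$, and we conclude by Lemma \ref{couple}.
\end{proof}

\section{$\Gamma$-convergence and convergence of minimizers in dimension $d\ge2$}

We treat the four cases of Theorem \ref{gamma} together. In each case, $F^N$ denotes the restricted discrete functional and $F$ the claimed limit. We begin with a compactness result which contains the lower bound.

\begin{proposition}\label{compact}
Suppose that $F^N(\bx)\le C$ for infinitely many $N$. Then, along a subsequence, $Q^N_\bx$ converges in the sense of Lemma \ref{tight} to some $Q\in\cQ$, and
\[
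F(m_Q,w_Q)\le\cJ_T(Q)\le\liminf_NF^N(\bx).
\]
If in addition $F^N(\bx)\to\cJ_T(Q)$, then $m^N_\bx\to m_Q$ in $C([0,T];\cP_2(\R^d))$.
\end{proposition}

\begin{proof}
By \eqref{JTheta} and Lemma \ref{inter}, $\int\Theta\,dQ^N_\bx$ is bounded, so Lemma \ref{tight} applies. The limit $Q$ belongs to $\cQ$ by Lemma \ref{static} (i). Lemma \ref{inter} and dominated convergence give
\begin{equation}\label{intconv}
\int_0^T\cI(m^N_\bx(t))\,dt\to\int_0^T\cI(m_Q(t))\,dt,
\end{equation}
and the second inequality follows from \eqref{JTheta}.

The constraints in time pass to the limit. This is clear for the conditions on $m$. The symmetries of $v$ say that $w$, as a measure on $(\R/T\Z)\times\R^d$, is invariant under two narrowly continuous linear maps, and $w^N_\bx$ has this invariance if $\bx\in\cK_T^{N,S}$. So in cases (i)--(iii) the first inequality follows from Lemma \ref{super}. In case (iv), $Q$ is concentrated on the closed set $\{\xi_0=\xi_T\}$, and the first inequality follows from \eqref{Jo}.

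Assume finally that $F^N(\bx)\to\cJ_T(Q)$. By \eqref{intconv}, $\int\Theta\,dQ^N_\bx\to\int\Theta\,dQ$. Since $\min\{\Theta,M\}$ is lower semicontinuous,
\[
\limsup_N\int(\Theta-M)^+\,dQ^N_\bx\le\int(\Theta-M)^+\,dQ,
\]
and the right-hand side vanishes as $M\to\infty$. Hence $\Theta$ is uniformly integrable, and so is $\sup_t|\xi_t|^2\le C\Theta(\xi)$. It follows that $Q^N_\bx\to Q$ in $\cP_2(C([0,T];\R^d))$, which implies $\sup_td_2(m^N_\bx(t),m_Q(t))\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}]\ \smallskip

$\bullet$ {\it $\Gamma$-$\liminf$ inequality.} Let $(m^N_\bx,w^N_\bx)\to(m,w)$, and assume that $\liminf_NF^N(\bx)$ is finite. We apply Proposition \ref{compact} to a subsequence which realizes the lower limit. Then $(m_Q,w_Q)=(m,w)$, and therefore $F(m,w)\le\liminf_NF^N(\bx)$.
\medskip

$\bullet$ {\it $\Gamma$-$\limsup$ inequality.} Observe first that if $\bx$ is admissible and $Q^N_\bx\to Q$ in $\cP_2(\cH)$, then
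\begin{equation}\label{strong}
m^N_\bx\to m_Q\ \text{ in }C([0,T];\cP_2(\R^d)),\qquad w^N_\bx\to w_Q\ \text{ narrowly},\qquad J_T^N(\bx)\to\cJ_T(Q).
\end{equation}
Indeed, the maps $\xi\mapsto\xi_t$ are Lipschitz on $\cH$, uniformly in $t$. The functions $\Theta$ and $\xi\mapsto\int_0^T\phi(t,\xi_t)\cdot\dot\xi_t\,dt$, for $\phi\in C_b$, are continuous on $\cH$ with at most quadratic growth. The interaction term converges as in \eqref{intconv}.

Now let $F(m,w)<\infty$. It remains to choose $Q$, $\ba$ and $\bb$ in Theorem \ref{approx}.

In case (i), let $Q$ be given by Lemma \ref{super}, and let $\ba\in\cC^N$ approximate $m(0)=m(T)$. By Lemma \ref{couple}, there are permutations $\sigma$ such that $\ba$ and $\bb=\ba^\sigma$ satisfy the assumption of Theorem \ref{approx}. The resulting trajectories belong to $\cK_T^N$, and they form a recovery sequence by \eqref{strong}.

In case (iii) we take $Q$ in the same way. The sequence $\ba$ is given, and $\bb$ is provided by Lemma \ref{couple}.

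In case (ii) we have $\gamma_\#m(0)=m(0)$. By Lemma \ref{static} (iii), we can approximate $m(0)$ by $\ba\in\cC^N$ with $a^{N+1-i}=\gamma a^i$. We construct $\bx$ on $[0,T/4]$ as in case (iii). We extend it to $[-T/4,0]$ by $x^{N+1-i}_{-t}=\gamma x^i_t$, then to $[T/4,3T/4]$ by $\bx_{T/2-t}=\bx_t$, and then periodically. The pieces match at the junctions, and $\bx\in\cK_T^{N,S}$. The pairs $(m^N_\bx,w^N_\bx)$ and $(m,w)$ are obtained from their restrictions to $[0,T/4]$ by the same symmetries, and each cost is four times the cost on $[0,T/4]$. So $\bx$ is a recovery sequence.

In case (iv), Lemma \ref{tight} and \eqref{JTheta} show that the infimum in \eqref{Jo} is attained at some $Q$. The law of $(\xi_0,\xi_T)$ under $Q$ is concentrated on the diagonal. Hence we can take any $\ba\in\cC^N$ which approximates $m(0)$, and $\bb=\ba$.
\medskip

$\bullet$ {\it Convergence of minimizers.} For fixed $N$, each discrete class is nonempty and closed under uniform convergence, and the interaction term is bounded and continuous on it. So minimizers $\bx$ exist by the direct method. Moreover $\inf F<\infty$, as one sees by considering a suitable density at rest. The upper bound gives $\limsup_NF^N(\bx)\le\inf F$. By Proposition \ref{compact}, every subsequence has a further subsequence along which
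\[
\inf F\le F(m_Q,w_Q)\le\cJ_T(Q)\le\liminf_NF^N(\bx)\le\limsup_NF^N(\bx)\le\inf F.
\]
Thus the minimal values converge and $(m_Q,w_Q)$ minimizes $F$. The last part of Proposition \ref{compact} gives the convergence of $m^N_\bx$ in $C([0,T];\cP_2(\R^d))$.
\end{proof}

\begin{remark}\label{remsym}\upshape
In \cite{cc,ccbrake} the symmetries in $\cK_T^S$ are imposed on $m$ only. This does not affect the minimizers. For fixed $m$, the fields $v$ which solve the continuity equation form a closed affine subspace of $L^2(m\,dt)$. If $m$ is symmetric, the two symmetries act isometrically on this subspace, so they fix its unique element of least norm.
\end{remark}

\section{Closed trajectories in the mean-field limit}

By Lemma \ref{super}, $J_T^\circ\ge J_T$ on $\cK_T$. We conclude with an example in which the inequality is strict and both sides can be computed. For $x\in\R^d$, let $x^\perp=(-x_2,x_1,0,\dots,0)$.

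\begin{proposition}\label{rotation}
Let $B$ be the ball of volume $1/\brho$ centered at the origin, and let $0<\beta<2\pi/T$. Set $m(t)=\brho\chi_B$, $v(t,x)=\beta x^\perp$ and $I=\brho\int_B|x^\perp|^2dx$. Then $(m,w)\in\cK_T$ and
\[
J_T(m,w)=\frac{\beta^2T}2\,I+T\,\cW(\brho\chi_B)\ <\ \pi\beta I+T\,\cW(\brho\chi_B)=J_T^\circ(m,w).
\]
\end{proposition}

\begin{proof}
Only the last equality needs a proof. Let $Q$ be a competitor in \eqref{Jo}. Then $Q$-almost every curve $\xi$ is closed and stays in $\overline B$. If $\bar\xi$ is its mean value, Wirtinger's inequality gives
\[
\int_0^T\xi_t^\perp\cdot\dot\xi_t\,dt=\int_0^T(\xi_t-\bar\xi)^\perp\cdot\dot\xi_t\,dt\le\frac T{2\pi}\int_0^T|\dot\xi_t|^2dt.
\]
The integral of the left-hand side with respect to $Q$ is $\int x^\perp\cdot dw=\beta TI$. So the kinetic part of $\cJ_T(Q)$ is at least $\pi\beta I$.

To attain this value, distribute the initial point according to $\brho\chi_B$. Independently of it, with probability $\beta T/(2\pi)$ let the curve solve $\dot\xi=(2\pi/T)\xi^\perp$, and otherwise let it stay at rest. All these curves are closed. Their law $Q$ satisfies $(m_Q,w_Q)=(m,w)$, and its kinetic energy is $\pi\beta I$.
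\end{proof}

In this example the optimal measure consists of a moving stream and a stream at rest which fill the same ball. The crossing of streams in Theorem \ref{approx} is therefore relevant to case (iv) even when the macroscopic velocity is a rigid rotation.

\appendix
\section{Some facts on routing}\label{app}

The routing number $rt(G)$ of a finite connected graph $G$ is the least $n$ with the following property: every permutation of the vertices is a product of $n$ permutations, each of which exchanges the endpoints of a set of pairwise disjoint edges. A path with $q$ vertices has routing number at most $q$, and Cartesian products satisfy $rt(G\times G')\le2\,rt(G)+rt(G')$; see \cite{acg}. Hence the $d$-dimensional grid with $q$ vertices on each side has routing number at most $(2d-1)q$. The reduction of the motion of discs to routing on a grid is used for instance in \cite{dfkms}.

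\begin{proof}[Proof of Lemma \ref{route}]
By scaling and translation we may assume that $\ell=1$ and that the cube is $[0,r]^d$, with $r\ge1$. Dilate the first family by the factor $2\sqrt d+1$, and then move each point along a segment to a nearest point of $2\Z^d$. The second motion displaces each point by at most $\sqrt d$, so the family remains $1$-separated. Do the same with the second family. Each family now occupies distinct vertices of a common cubic grid in $2\Z^d$, with $q\le C(d)r$ vertices on each side.

The correspondence between the two families extends to a permutation of this grid. We decompose it into at most $(2d-1)q$ rounds of exchanges along disjoint edges. To perform an exchange, the two points step aside by $1/2$ in opposite directions orthogonal to the edge, travel parallel to it, and step back. This is possible because $d\ge2$. Empty vertices are treated as if they were occupied.

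The two points stay at distance at least $1$ from each other, and within $1/2$ of their edge. This edge is at distance at least $2$ from the other edges used in the round and from the other vertices. So the family remains $1$-separated. With speeds at most $1$, each round takes time $3$, and the initial and final motions take time at most $C(d)r$. Rescaling the total time to $1$ gives the claim.
\end{proof}

\end{document}
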